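\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\fm{{\mathfrak m}}
\newcommand\rd{{\mathrm d}}
\newcommand\Id{{\mathrm{Id}}}
\newcommand\ve{\varepsilon}
\newcommand\bff{{\mathbf f}}
\newcommand\bfB{{\mathbf B}}
\newcommand\bfS{{\mathbf S}}
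\newcommand\bfSigma{{\mathbf\Sigma}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal invariance principles for random circle maps]{Optimal invariance principles for random circle maps with critical points and heavy-tailed distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ compositions of $C^2$ circle maps which expand on the average in a pointwise, logarithmic sense. The maps may have sinks and critical points, and their distortion need not have a moment of any positive order. We prove a vector-valued almost sure invariance principle whose error is the Koml\'os--Major--Tusn\'ady error associated with the tail of the \emph{logarithm} of the distortion. Examples show that this error is optimal on the whole scale from $n^{1/p}$, $p>2$, to $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sums $\sum_{k<n}\bff(X_k)$, where $\bff$ is a vector-valued H\"older function, $X_n=T_{\omega_n}\circ\dots\circ T_{\omega_1}(X_0)$, and the $T_{\omega_i}$ are independent and identically distributed $C^2$ maps of the circle. Stenlund and Sulku~\cite{SS} proved that such sums satisfy an almost sure invariance principle (ASIP) with error $o(n^{1/4+\ve})$. They made three assumptions: the maps have no critical points, the dilation $\lambda=\inf|T'|$ satisfies $\bE\lambda^{-2}<1$, and the distortion $\Delta=\|T''/(T')^2\|_\infty$ satisfies $\bE\Delta^2<\infty$.

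We weaken all three assumptions and determine the optimal error. Expansion is only required in the form $\bE\log|(T_{\omega_N}\circ\dots\circ T_{\omega_1})'(x)|>0$, for some $N$ and every $x$. Distortion is measured at one point at a time, so critical points are permitted. A second moment of the logarithm of the distortion then gives the ASIP. A moment of order $p>2$ of this logarithm gives the error $o(n^{1/p})$, a stretched exponential moment of order $\gamma\le1$ gives $O((\log n)^{1/\gamma})$, and a general moment function $H$ gives $O(H^{-1}(n))$. The assumptions of~\cite{SS} fall under $\gamma=1$. We also construct uniformly expanding systems for which each of these rates holds \emph{if and only if} the corresponding moment is finite.

\medskip
Annealed limit theorems for random expanding maps were derived from a spectral gap in~\cite{ANV}; the exponent $\frac14+\ve$ is that of Gou\"ezel's spectral theorem~\cite{Go}. Dependent sequences of maps are treated in~\cite{Ha}, and a quenched ASIP in~\cite{DHS}. Our expansion condition is the one-dimensional form of the condition used for diffeomorphisms in~\cite{DD}. Lyapunov exponents of circle maps with critical points and uniform additive noise were studied in~\cite{LS,BY}. Smaller errors are known for deterministic maps with a Young tower, following~\cite{BLW,Ko}. For scalar observables, the error is $o(n^{1/p})$ if the return time is in $L^p$~\cite{CDKM1}, and $O((\log n)^{1+1/\gamma})$ if it has a stretched exponential moment of order~$\gamma$~\cite{CDKM2}. Very recently Li and Wu~\cite{LW} obtained $o(n^{1/p})$ for vector-valued observables, and hence $o(n^\ve)$ for exponential tails. In our setting no tower is given, and large deviation probabilities may decay only polynomially, which rules out the usual spectral approach.

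\medskip
The proof has two parts. First we reveal partial information about the orbit in such a way that the current point always remains exactly uniform on a dyadic interval. The intervals form a countable Markov chain, whose return times inherit the moments of the logarithmic distortion. This is related to standard pairs~\cite{CD}, to the dual chains of~\cite{DF} and to the coding in~\cite{Ko}. It reduces the problem to i.i.d.\ contractions of an interval. For these we show that block sums are, with high probability, cohomologous to i.i.d.\ vectors with a nearly Gaussian density. We then run the dyadic scheme of Koml\'os, Major and Tusn\'ady~\cite{KMT}; see~\cite{Ei,Za} for its multidimensional versions and~\cite{GZ} for nearly Gaussian summands. The passage back to the original time uses first passage times, as in~\cite{LW}; earlier arguments of this kind are in~\cite{MR,BS}.

\bigskip
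\noindent{\it Structure of the paper.} Section~\ref{sec:prelim} contains the assumptions and Section~\ref{sec:results} the statements. Sections~\ref{sec:stationary}--\ref{sec:sharp} contain the proofs, one theorem to a section.

\section{Preliminaries}\label{sec:prelim}

Let $\bS=\bR/\bZ$, with Lebesgue measure $\fm$. Circle maps are identified with lifts to $\bR$. We fix $\alpha\in(0,1)$, write $|f|_\alpha$ for the H\"older constant, and set $\|f\|_\alpha=|f|_\alpha+\|f\|_\infty$. The positive constants $c$ and $C$ may change from line to line.

Let $(\Omega,\eta)$ be a probability space, and let $T_{\omega_1}$, $\omega_1\in\Omega$, be $C^2$ maps of $\bS$ with $(\omega_1,x)\mapsto T_{\omega_1}x$ measurable. Put $\bP=\eta^{\mathbb N}$, with expectation $\bE$, and
\[
\cT_n=T_{\omega_n}\circ\dots\circ T_{\omega_1},\qquad X_n=\cT_n(X_0),
\]
where $X_0$ is independent of $\omega$. Probability spaces will be extended whenever needed, and $P$ and $E$ refer to the space at hand.

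\medskip
The \emph{local distortion} $M(T,x)\in[1,\infty]$ is the least $M\ge1$ for which $T$ has a $C^2$ inverse branch $g$ on $(Tx-1/M,Tx+1/M)$ with
\[
g(Tx)=x,\qquad |g'|\le M,\qquad |(\log|g'|)'|\le M.
\]
It is infinite at critical points. Since $|T'|\ge|T'(x)|/2$ within distance $|T'(x)|/(2+2\|T''\|_\infty)$ of $x$, we always have
\begin{equation}\label{eq:Mcrit}
M(T,x)\le4(1+\|T''\|_\infty)\max(1,|T'(x)|^{-2}).
\end{equation}
If $T$ has no critical points, then $1/|T'|$ is $\Delta$-Lipschitz and is at most $1$ somewhere, so
\begin{equation}\label{eq:MDelta}
M(T,x)\le1+\Delta,\qquad \Delta=\|T''/(T')^2\|_\infty.
\end{equation}

\bigskip
\noindent{\bf Standing assumption.} {\it There is an integrable random variable $\Theta\ge0$ such that
\begin{equation}\label{eq:D}
\eta\bigl(\log M(T_{\omega_1},x)>t\bigr)\le P(\Theta>t)\qquad\text{for all $x\in\bS$, $t\ge0$},
\end{equation}
and there is an integer $N\ge1$ such that}
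\begin{equation}\label{eq:E}
\bE\log|\cT_N'(x)|>0\qquad\text{\it for all $x\in\bS$}.
\end{equation}

\bigskip
By~\eqref{eq:D}, the expectation in~\eqref{eq:E} is defined in $(-\infty,\infty]$. Without critical points one can take $\Theta=\log(1+\Delta)$ in~\eqref{eq:D}. Under the hypotheses of~\cite{SS} we then have $Ee^{2\Theta}<\infty$, and~\eqref{eq:E} holds with $N=1$ by Jensen's inequality.

For an example with critical points, let $T_{\omega_1}x=a\sin2\pi(x+\omega_1)$. Suppose that the law of $\omega_1\in\bS$, which may be singular, gives mass $O(|\log s|^{-q})$ to arcs of small length $s$, where $q>1$. By~\eqref{eq:Mcrit}, condition~\eqref{eq:D} holds with $P(\Theta>t)=O(t^{-q})$. Moreover $\bE\log|T_{\omega_1}'(x)|\ge\log a-C$, so~\eqref{eq:E} holds for large $a$.

\medskip
We call a continuous, strictly increasing function $H:[0,\infty)\to[1,\infty)$ \emph{admissible} if, for some $p>2$ and on some half-line $[x_0,\infty)$, the function $x^{-p}H(x)$ is nondecreasing and $x^{-1}\log H(x)$ is nonincreasing. Moment functions of this type are used in~\cite{KMT,Ei}. For large $x$ and $n$ they satisfy
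\begin{equation}\label{eq:H1}
H(2x)\ge4H(x),\qquad c\log n\le H^{-1}(n)\le Cn^{1/p},
\end{equation}
and furthermore
\begin{equation}\label{eq:H2}
H(y)^{x/y}\le CH(x)\qquad\text{for $0\le x\le y$, $y\ge x_0$}.
\end{equation}
A random variable $W\ge0$ \emph{has an $H$-moment} if $EH(cW)<\infty$ for some $c>0$. This property is preserved by finite sums, and it holds if $W$ has an exponential tail. Replacing $H$ by $H(c\,\cdot)$ preserves admissibility and multiplies $H^{-1}$ by a constant.

\section{Results}\label{sec:results}

We begin with the stationary measures.

\begin{thm}\label{thm:stationary}
The chain $(X_n)_{n\ge0}$ has a finite, nonzero number of absolutely continuous ergodic stationary probability measures. For $\fm\times\bP$-almost every $(x,\omega)$, the empirical measures of the orbit converge weakly to one of them. If the maps have no critical points, there is only one, and its density is bounded away from zero.
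\end{thm}

The proof represents the orbit in terms of random contractions. The next theorem is the limit theorem we need for them. For $H(x)=1+x^p$ it follows from~\cite[Theorem~2.1]{LW}; our proof does not use that result.

\begin{thm}\label{thm:contr}
Let $H$ be admissible. Let $(G_j,F_j)_{j\ge1}$ be i.i.d.\ pairs of random functions, where $G_j:[0,1]\to[0,1]$ is $\frac12$-Lipschitz, $F_j:[0,1]\to\bR^d$ satisfies $|F_j|_\alpha\le C$ for a nonrandom $C$, and $\|F_1\|_\infty$ has an $H$-moment. Set
\begin{equation}\label{eq:u}
u_j=\lim_{k\to\infty}G_{j+1}\circ\dots\circ G_{j+k}(0),
\end{equation}
and suppose $EF_1(u_1)=0$. Then there are i.i.d.\ centered Gaussian vectors $B_j$, on an extension of the probability space, such that almost surely
\[
\sum_{j=1}^n\bigl(F_j(u_j)-B_j\bigr)=O(H^{-1}(n)).
\]
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume $E\Theta^2<\infty$. Let $X_0$ have law $\mu$, one of the measures in Theorem~\ref{thm:stationary}. Let $\bff:\bS\to\bR^d$ be H\"older continuous with $\int\bff\,\rd\mu=0$, and write $\bfS_n=\sum_{k=0}^{n-1}\bff(X_k)$.
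\begin{enumerate}
\item The limit $\bfSigma^2=\lim_{n\to\infty}n^{-1}E(\bfS_n\otimes\bfS_n)$ exists. It may be singular.
\item The vectors $\bfS_n/\sqrt n$ converge in distribution to $\cN(0,\bfSigma^2)$.
\item On an extension of the probability space there are independent $\cN(0,\bfSigma^2)$ vectors $\bfB_k$ such that $\bfS_n-\sum_{k<n}\bfB_k=o(\sqrt{n\log\log n})$ almost surely.
\item If $\Theta$ has an $H$-moment for an admissible $H$, the $\bfB_k$ can be chosen so that almost surely
\[
\bfS_n-\sum_{k<n}\bfB_k=O(H^{-1}(n)).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rates}
The error in the ASIP is $o(n^{1/p})$ if $E\Theta^p<\infty$ with $p>2$. It is $O((\log n)^{1/\gamma})$ if $Ee^{c\Theta^\gamma}<\infty$ with $c>0$ and $0<\gamma\le1$. In particular, it is $O(\log n)$ under the hypotheses of~\cite{SS}.
\end{cor}

The error $o(\log n)$ is impossible whenever $\bfSigma^2\ne0$. Indeed, the largest Gaussian increment over windows of length $\ve\log n$ in $[0,n]$ is of order $\sqrt\ve\log n$, while the increments of $\bfS$ are at most $\ve\|\bff\|_\infty\log n$. The identity map shows that the strict inequality in~\eqref{eq:E} is needed. A particular system may do better than its distortion suggests, but the next theorem shows that the general bound cannot be improved for any tail, even under uniform expansion.

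\begin{thm}\label{thm:sharp}
Let $k$ be any integrable random positive integer. There are a random $C^\infty$ circle map with $T'\ge2$ and $ck\le\log(1+\Delta)\le Ck$, and a smooth real function $\bff$ with $\int\bff\,\rd\mu=0$, for which the following hold.
\begin{enumerate}
\item Let $H$ be admissible, or $H(x)=1+x^p$ with $1<p\le2$. If $k$ has no $H$-moment, then under every coupling with i.i.d.\ centered Gaussian variables $\bfB_j$,
\[
\limsup_{n\to\infty}\frac{|\bfS_n-\sum_{j<n}\bfB_j|}{H^{-1}(n)}=\infty\quad\text{almost surely}.
\]
\item If $t^2P(k\ge t)$ is unbounded, then so is $n^{-1}E\bfS_n^2$.
\end{enumerate}
\end{thm}

For these systems, therefore, the conclusion of Theorem~\ref{thm:main}(4) holds exactly when $\log(1+\Delta)$ has an $H$-moment. Also, no moment of order $p<2$ suffices for item~(1) or item~(3).

\section{Proof of Theorem~\ref{thm:stationary}}\label{sec:stationary}

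\subsection{Choice of the time step}
Given $N$, put $M(x)=N\prod_{i=1}^NM(T_{\omega_i},\cT_{i-1}x)$. Composing inverse branches, we get an inverse branch $g$ of $\cT_N$ on the open interval of radius $1/M(x)$ about $\cT_Nx$, with $g(\cT_Nx)=x$ and
\begin{equation}\label{eq:branch}
|(\cT_j\circ g)'|\le M(x)\quad(0\le j<N),\qquad |(\log|g'|)'|\le M(x).
\end{equation}
By~\eqref{eq:D} and the independence of the maps,
\begin{equation}\label{eq:Mtail}
\bP(\log M(x)>\log N+Nt)\le NP(\Theta>t).
\end{equation}

The variables $A_R(x)=\min(\log|\cT_N'(x)|,R)$ lie in $[-\log M(x),R]$, so they are uniformly integrable in $x$. Hence $\bE A_R(x)$ is continuous in $x$, and it increases to $\bE\log|\cT_N'(x)|$ as $R\to\infty$. By compactness, the left side of~\eqref{eq:E} is bounded below by some $c>0$. The chain rule gives $\bE\log|\cT_{kN}'(x)|\ge kc$. Replacing $N$ by a multiple and using compactness again, we fix $N$ and $R$ such that
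\begin{equation}\label{eq:seven}
\bE A_R(x)\ge7\qquad\text{for all }x.
\end{equation}

\subsection{A Markov chain of intervals}
Dyadic intervals are half-open and have length at most one. Let $\cD$ be the set of those contained in $[0,1)$, and write $h(I)=\log(1/|I|)$.

Fix $I\in\cD$ and $T=\cT_N$. A \emph{branch} is a pair $(J,g)$, where $J\subset\bR$ is a dyadic interval and $g:\bar J\to\bar I$ is a $C^2$ inverse branch of $T$ satisfying
\begin{equation}\label{eq:good}
|J|\,|g'|\le\tfrac12|I|,\qquad |J|\,|(\cT_j\circ g)'|\le1\quad(0\le j<N).
\end{equation}
An inverse branch on $J$ is determined by its value at one point, so there are countably many branches. Given $x\in I$ and $U\in(0,1)$, we \emph{select} the branch with the longest $J$ such that
\begin{equation}\label{eq:select}
x\in g(J)\qquad\text{and}\qquad U|g'(Tx)|<\inf_J|g'|.
\end{equation}

\begin{lem}\label{lem:step}
Let $x$, $U$ and $\omega$ be independent, with $x$ uniform on $I$ and $U$ uniform on $(0,1)$. Almost surely a branch $(J,g)$ is selected. Given $\omega$ and this branch, $Tx$ is uniform on $J$. The variable $Z=\max(h(J)-h(I),-R)$ satisfies
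\begin{equation}\label{eq:Ztail}
P(|Z|>t)\le CP(C\Theta>t)+Ce^{-t/C}
\end{equation}
uniformly in $I$, and $EZ\le-1$ for all $I$ outside a finite set $\cK\subset\cD$.
\end{lem}

\begin{proof}
Almost surely the number
\[
s=\tfrac13\min\bigl((1-U)/M(x),\ |T'(x)|\dist(x,\partial I)\bigr)
\]
is positive. On a dyadic interval $J\ni Tx$ with $|J|\le s$, the inverse branch in~\eqref{eq:branch} satisfies
\[
U<e^{-(1-U)/3}\le|T'(x)|\,|g'|\le e^{1/3}.
\]
In particular $|J|\,|g'|\le\dist(x,\partial I)\le|I|/2$. So $(J,g)$ is a branch, and~\eqref{eq:select} holds. The selected interval therefore exists and has length at least $s/2$. This gives
\[
h(J)\le\max\bigl(h(I)-\log|T'(x)|,\ \log M(x)\bigr)+\kappa,
\]
where
\[
\kappa=\log12+\log\frac1{1-U}+\log\frac{|I|}{2\dist(x,\partial I)}.
\]
The last two terms are standard exponential variables, so $E\kappa<5$. Consequently
\[
-R\le Z\le-A_R(x)+(\log M(x)+R-h(I))^++\kappa.
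\]
Together with~\eqref{eq:Mtail}, this proves~\eqref{eq:Ztail}. The mean of the middle term on the right tends to zero as $h(I)\to\infty$, so~\eqref{eq:seven} gives $EZ\le-1$ for all but finitely many $I$.

Now fix $\omega$ and a branch $(J,g)$, and let $m=\inf_J|g'|$. If $g$ extends to a branch on the dyadic parent of $J$, let $m^-$ be the infimum of $|g'|$ on the parent. Otherwise let $m^-=0$. Conditions~\eqref{eq:good} and~\eqref{eq:select} pass to dyadic subintervals containing $Tx$. Hence $(J,g)$ is selected exactly when $x\in g(J)$ and $m^-\le U|g'(Tx)|<m$. The map $(x,U)\mapsto(Tx,U|g'(Tx)|)$ preserves area and, up to null sets, sends this set bijectively onto the rectangle $J\times[m^-,m)$. Thus $Tx$ is conditionally uniform on $J$.
\end{proof}

Let $I_0\in\cD$ be arbitrary, possibly random, and let $X_0$ be uniform on $I_0$. We apply the selection successively to $X_0,X_N,X_{2N},\dots$, each time with a new independent $U$, and let $I_k\in\cD$ be the $k$th selected interval modulo one. Let $\cF_k$ be generated by $I_0$, the first $kN$ maps and the first $k$ selected branches. By Lemma~\ref{lem:step} and induction, $X_{kN}$ is uniform on $I_k$ given $\cF_k$. Hence the conditional law of the next $N$ maps and the next branch depends only on $I_k$. In particular, $(I_k)$ is a Markov chain on $\cD$.

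\subsection{Return times}
Since $h\ge0$ has drift at most $-1$ outside $\cK$, the chain visits $\cK$ infinitely often almost surely. As $\cK$ is finite, there are finitely many recurrent classes, each meets $\cK$, and the chain almost surely enters one of them. Fix such a class $\cC$ and a state $I_*\in\cC$. Let $r$ be the first return time to $I_*$ when $I_0=I_*$.

\begin{lem}\label{lem:return}
We have $Er<\infty$. If $H$ is admissible or $H(x)=1+x^2$, and $\Theta$ has an $H$-moment, then $r$ has an $H$-moment.
\end{lem}

\begin{proof}
Let $V(I)$ be the expected number of visits to $\cK$, starting from $I$, strictly before the chain is at $I_*$ for the first time. Since $\cK$ is finite and $\cC$ is a recurrent class, $V$ is bounded on $\cC$. Its drift is $-1_{\cK}$ off $I_*$. Put
\[
Z_k=\max\bigl(h(I_k)-h(I_{k-1}),-R\bigr)+K\bigl(V(I_k)-V(I_{k-1})\bigr).
\]
For a large constant $K$, Lemma~\ref{lem:step} and $h\ge0$ give
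\begin{equation}\label{eq:drift}
E(Z_k\mid\cF_{k-1})\le-1\ \text{ if }I_{k-1}\ne I_*,\qquad \sum_{k=1}^nZ_k\ge-C\ \text{ for all }n.
\end{equation}
Stopping the sum at $\min(r,n)$ and taking expectations shows $Er<\infty$.

By~\eqref{eq:Ztail}, the conditional laws of $|Z_k|$ are stochastically dominated by one variable $W$ with an $H$-moment. Rescale $H$ so that $EH(W)<\infty$. For large $y$, let $\bar Z_k=\min(Z_k,y)$ and $\beta=\delta y^{-1}\log H(y)$, where $0<\delta\le\frac14$. Note that $\beta\le C\delta$. We use the inequality $e^a\le1+a+|a|^{3/2}e^{\max(a,0)}$, the bound $x^2\le CH(x)$, and~\eqref{eq:H2}, which also holds for $1+x^2$. When $I_{k-1}\ne I_*$, they give
\[
E(e^{\beta\bar Z_k}\mid\cF_{k-1})\le1-\beta+C\beta^{3/2}E\bigl[H(W)^{3/4+\delta}\bigr]\le e^{-\beta/2},
\]
provided $\delta$ is small, independently of $y$. Likewise $Ee^{\beta\bar Z_1}\le C$. Therefore
\[
E\bigl(e^{\beta(\bar Z_1+\dots+\bar Z_n)}1_{\{r\ge n\}}\bigr)\le Ce^{-\beta n/2}.
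\]
The probability that $Z_k>y$ for some $k\le r$ is at most $Er\cdot P(W>y)$. On the rest of $\{r\ge n\}$, we have $\bar Z_1+\dots+\bar Z_n\ge-C$ by~\eqref{eq:drift}. Taking $y=\delta n/4$, we obtain
\[
P(r\ge n)\le CP(W>\delta n/4)+CH(\delta n/4)^{-2}.
\]
Thus $P(H(\delta r/4)>s)\le CP(H(W)>s)+Cs^{-2}$ for large $s$, and the right side is integrable.
\end{proof}

\subsection{Cycles}\label{sec:cycles}
Suppose that the chain enters $\cC$. Let $0\le\sigma_0<\sigma_1<\cdots$ be the times of its visits to $I_*$, and put
\[
r_j=\sigma_j-\sigma_{j-1},\qquad t_j=N\sigma_j,\qquad \bar t=NEr.
\]
The maps and branches used between $\sigma_{j-1}$ and $\sigma_j$ form the $j$th \emph{cycle}. The cycles are i.i.d.\ by the strong Markov property, and their law does not depend on $I_0$.

Let $a_I:[0,1]\to\bar I$ be the increasing affine bijection, and let $\bff$ be any $\alpha$-H\"older function. Consider one step from $I$ with branch $(J,g)$, and write the final point as $a_J(v)$. The initial point is then $a_I(\gamma(v))$, and the sum of $\bff$ during the step is $\varphi(v)$, where
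\[
\gamma=a_I^{-1}\circ g\circ a_J,\qquad \varphi=\sum_{j=0}^{N-1}\bff\circ\cT_j\circ g\circ a_J.
\]
By~\eqref{eq:good}, $\gamma$ is $\frac12$-Lipschitz and $\|\varphi\|_\alpha\le N\|\bff\|_\alpha$. Numbering the steps of the $j$th cycle by $1,\dots,r_j$, define
\[
G_j=\gamma_1\circ\dots\circ\gamma_{r_j},\qquad \Phi_j=\sum_{k=1}^{r_j}\varphi_k\circ\gamma_{k+1}\circ\dots\circ\gamma_{r_j}.
\]
The triples $(G_j,\Phi_j,r_j)$ are i.i.d., $G_j$ is $\frac12$-Lipschitz, and
\begin{equation}\label{eq:Phi}
|\Phi_j|_\alpha\le\frac{N\|\bff\|_\alpha}{1-2^{-\alpha}},\qquad \|\Phi_j\|_\infty\le N\|\bff\|_\infty r_j.
\end{equation}
The points $u_j=a_{I_*}^{-1}(X_{t_j})$ satisfy $u_{j-1}=G_j(u_j)$, so they are given by~\eqref{eq:u}. Hence the cycle sums
\[
Y_j=\bfS_{t_j}-\bfS_{t_{j-1}}=\Phi_j(u_j)
\]
form a stationary ergodic sequence. Define $j(n)$ by $t_{j(n)}\le n<t_{j(n)+1}$, with $j(n)=0$ for $n<t_0$. Then $j(n)\le n$, $j(n)/n\to1/\bar t$ almost surely, and
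\begin{equation}\label{eq:rem}
\Bigl|\bfS_n-\sum_{j=1}^{j(n)}Y_j\Bigr|\le C\min(t_0,n)+C\max_{j\le n+1}r_j.
\end{equation}
Since $Er<\infty$, it follows that $\bfS_n/n\to EY_1/\bar t$ almost surely.

\subsection{Stationary measures}\label{sec:measures}
By Lemma~\ref{lem:return}, the class $\cC$ has a stationary distribution $\pi$. If $I_0$ has law $\pi$, then every $X_{kN}$ has the law
\[
\mu^0_\cC=\sum_{I\in\cC}\pi(I)\,\frac{\fm|_I}{|I|}.
\]
The average $\mu_\cC$ of the laws of $X_0,\dots,X_{N-1}$ is thus stationary. It is absolutely continuous, because by~\eqref{eq:D} and Fubini's theorem almost every map has a critical set of measure zero.

The chain with initial law $\mu_\cC$ is obtained from the one with initial law $\mu_\cC^0$ by an independent uniform time shift in $\{0,\dots,N-1\}$. This changes $\bfS_n$ by a bounded amount. So under $\mu_\cC$ the time average of every H\"older function is almost surely constant. Hence $\mu_\cC$ is ergodic, and
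\begin{equation}\label{eq:mean}
EY_1=\bar t\int\bff\,\rd\mu_\cC.
\end{equation}

Next take $I_0=[0,1)$. The interval chain almost surely enters some class $\cC$, and the empirical measures then converge to $\mu_\cC$. By the ergodic theorem, every absolutely continuous ergodic stationary measure is therefore one of the $\mu_\cC$.

Finally, suppose that there are no critical points, so that the lifts are monotone. Jensen's inequality and~\eqref{eq:seven} give $\bE\log(|\cT_{kN}I_*|/|I_*|)\ge7k$. For some $k$, the interval $\cT_{kN}I_*$ thus covers the circle with positive probability. On this event the image of $\fm|_{I_*}$ has density at least $1/\|\cT_{kN}'\|_\infty$. It follows that $\mu^0_\cC\ge c\,\fm$, and likewise for $\mu_\cC$. No two of the ergodic measures $\mu_\cC$ can then be mutually singular, so they coincide. \qed

\section{Proof of Theorem~\ref{thm:contr}}

\subsection{Nearly Gaussian densities}\label{sec:dens}
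Let $\Lambda$ and $a$ be holomorphic functions on the unit ball of $\bC^d$, bounded by $C_0$ and real at real points, with
\[
\Lambda(z)=\tfrac12z\cdot z+O(|z|^3),\qquad a(0)=1.
\]
In this subsection and the next, all constants depend only on $C_0$ and $d$. By Cauchy's estimates we can fix $0<\ve<1/(6\sqrt d)$ such that $\|D^2\Lambda-\Id\|\le\frac12$ and $|a-1|\le\frac12$ for $|z|\le3\sqrt d\,\ve$. Let $Q=[-\ve,\ve]^d$. Fix a smooth even cutoff function $\chi$, equal to one on $Q$ and supported in $2Q$, and define
\[
q_{\ell,a}(x)=(2\pi)^{-d}\int e^{-it\cdot x}\chi(t)e^{\ell\Lambda(it)}a(it)\,\rd t.
\]
This is a real Schwartz function with integral one. Let $\phi_\ell$ be the density of $\cN(0,\ell\,\Id)$.

\begin{lem}\label{lem:dens}
For $\ell\ge\ell_0$ there is a probability density $p_{\ell,a}=\phi_\ell e^w$, with $w$ smooth and constant outside a compact set, such that
\begin{equation}\label{eq:w}
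|w(x)|\le C+\frac{|x|^2}{4\ell},\qquad \ell\,|\nabla w(x)|\le C\Bigl(1+\frac{|x|^2}\ell\Bigr).
\end{equation}
Moreover, writing $p_\ell=p_{\ell,1}$,
\begin{equation}\label{eq:tv}
\|p_{\ell,a}-q_{\ell,a}\|_{L^1}+\|p_{\ell,a}*p_\ell-q_{2\ell,a}\|_{L^1}\le Ce^{-c\ell}.
\end{equation}
\end{lem}

\begin{proof}
We use the saddle point method. Write $q=q_{\ell,a}$. For real $|z|\le\ve$ and $t\in2Q$, we have $0\le\Lambda(z)\le|z|^2$, and
\[
\psi_z(t)=\Lambda(z+it)-\Lambda(z)-it\cdot\nabla\Lambda(z)
\]
has real part at most $-|t|^2/4$. In the integral defining $q$, move $iQ$ to $z+iQ$, one coordinate at a time. The side faces, and the part of the integral outside $Q$, consist of points $z'+it$ with $|t|\ge\ve$ and each $z_j'$ between $0$ and $z_j$. There the integrand is at most
\begin{equation}\label{eq:side}
C\exp(-z'\cdot x+\ell|z|^2-\ell\ve^2/4).
\end{equation}
The same holds for $\nabla q$. Let $0<\delta\le\ve/8$.

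Suppose first that $|x|\le\delta\ell$. By the contraction principle, $\nabla\Lambda(z)=x/\ell$ has a real solution with $|z|\le2|x|/\ell$, and $z=x/\ell+O(|x|^2/\ell^2)$. Put $\Pi=(2\pi)^{-d}e^{\ell\Lambda(z)-z\cdot x}$. Since $\Pi\ge ce^{-2\delta^2\ell}$, the bound~\eqref{eq:side} is at most $C\Pi e^{-\ve^2\ell/8}$. Thus
\begin{align*}
q(x)/\Pi&=\int_Qe^{\ell\psi_z(t)}a(z+it)\,\rd t+O(e^{-\ve^2\ell/8}),\\
(\nabla q(x)+zq(x))/\Pi&=-i\int_Qt\,e^{\ell\psi_z(t)}a(z+it)\,\rd t+O(e^{-\ve^2\ell/8}).
\end{align*}
Here
\[
e^{\ell\psi_z(t)}a(z+it)=a(z)e^{-\ell\,t\cdot D^2\Lambda(z)t/2}+O\bigl((|t|+\ell|t|^3)e^{-\ell|t|^2/4}\bigr).
\]
For large $\ell$ the first integral lies between $c\ell^{-d/2}$ and $C\ell^{-d/2}$. The second is $O(\ell^{-d/2-1})$, because its leading term is odd. So $q(x)>0$, and $w_0=\log(q/\phi_\ell)$ satisfies
\[
|w_0(0)|\le C,\qquad \ell\,|\nabla w_0(x)|\le C(1+|x|^2/\ell),
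\]
with $C$ independent of $\delta$. Integrating, $|w_0(x)|\le C+C\delta|x|^2/\ell$. We fix $\delta$ so that $C\delta\le\frac14$.

Suppose next that $|x|\ge\delta\ell/2$, and take $z=\delta x/(4|x|)$. Then $z'\cdot x\ge0$ in~\eqref{eq:side}, and on $z+iQ$ the integrand is at most $Ce^{-\delta^2\ell/16}$. Hence $|q(x)|\le Ce^{-c\ell}$. Integration by parts gives $|q(x)|\le C(\ell/|x|)^{2d+2}$. The geometric mean of these bounds yields
\[
\int_{|x|\ge\delta\ell/2}|q|\le Ce^{-c\ell}.
\]

Let $0\le\chi_1\le1$ be smooth, equal to one for $|y|\le\delta/2$ and supported in $|y|<\delta$. The function $w_1(x)=\chi_1(x/\ell)w_0(x)$ satisfies~\eqref{eq:w}. Also, $\phi_\ell e^{w_1}$ equals $q$ for $|x|\le\delta\ell/2$ and has mass $O(e^{-c\ell})$ elsewhere. Normalizing it defines $p_{\ell,a}$ and bounds the first term in~\eqref{eq:tv}.

The Fourier transform of $q_{\ell,a}*q_{\ell,1}-q_{2\ell,a}$ is $(\chi^2-\chi)(t)e^{2\ell\Lambda(it)}a(it)$. It vanishes on $Q$ and outside $2Q$, so its derivatives up to order $d+1$ are $O(e^{-c\ell})$. This bounds the second term.
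\end{proof}

By~\eqref{eq:w}, a vector $\xi$ with density $p_{\ell,a}$ satisfies
\begin{equation}\label{eq:subg}
Ee^{|\xi|^2/(8\ell)}\le C.
\end{equation}

\subsection{Dyadic coupling}
In place of quantile transforms we use the standard synchronous coupling of Langevin diffusions.

\begin{lem}\label{lem:langevin}
Let $y$ have density proportional to $\phi_\ell e^w$, with $w$ smooth and constant outside a compact set. Then $y$ can be coupled with $\Gamma\sim\cN(0,\ell\,\Id)$ so that
\[
Ee^{\theta|y-\Gamma|}\le Ee^{\theta\ell|\nabla w(y)|}\qquad\text{for all }\theta>0.
\]
\end{lem}

\begin{proof}
The law of $y$ is invariant for $\rd y_t=(-y_t+\ell\nabla w(y_t))\,\rd t+\sqrt{2\ell}\,\rd W_t$, where $W$ is a standard Brownian motion. Take a stationary solution for $t\in\bR$, and let $\Gamma=\sqrt{2\ell}\int_{-\infty}^0e^t\,\rd W_t$. Then $y_0-\Gamma=\int_{-\infty}^0e^t\ell\nabla w(y_t)\,\rd t$, and Jensen's inequality gives the claim.
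\end{proof}

\begin{lem}\label{lem:dyadic}
Let $\ell\ge\ell_0$ and $m=2^k$ with $k\le\ell$. Independent vectors $\xi_1',\dots,\xi_m'$ with density $p_\ell$ can be coupled with independent $\cN(0,\ell\,\Id)$ vectors $\xi_1'',\dots,\xi_m''$ so that
\[
P\Bigl(\max_{i\le m}\Bigl|\sum_{j\le i}(\xi_j'-\xi_j'')\Bigr|>C\ell\Bigr)\le Cme^{-c\ell}.
\]
\end{lem}

\begin{proof}
For a dyadic block $B\subset\{1,\dots,m\}$, write $\ell_B=\ell\,\#B$. We construct vectors $S_B$ with density $p_{\ell_B}$, starting with $S_{\{i\}}=\xi_i'$. If $B$ has halves $B'$ and $B''$, set
\[
s_B=S_{B'}+S_{B''},\qquad y_B=S_{B'}-S_{B''}.
\]
We generate $S_B$ from $s_B$ and new independent randomness by a maximal coupling. By~\eqref{eq:tv}, the event $\mathcal E$ that $S_B=s_B$ for all such $B$ has probability at least $1-Cme^{-c\ell}$.

Given $s_B=s$, the density of $y_B$ is proportional to $\phi_{\ell_B}e^{w_s}$. Here $w_s(y)=w(\frac{s+y}2)+w(\frac{s-y}2)$, and $w$ is the function associated with $p_{\ell_B/2}$. By~\eqref{eq:w},
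\[
|w_s(y)|\le C+\frac{|s|^2+|y|^2}{4\ell_B},\qquad \ell_B|\nabla w_s(y)|\le C\Bigl(1+\frac{|s|^2+|y|^2}{\ell_B}\Bigr).
\]
The first bound shows that the conditional density is at most $C\ell_B^{-d/2}e^{|s|^2/(2\ell_B)-|y|^2/(4\ell_B)}$. Apply Lemma~\ref{lem:langevin} conditionally on $s_B$, again with new randomness. We obtain $\Gamma_B\sim\cN(0,\ell_B\Id)$, independent of $s_B$, such that $e_B=|y_B-\Gamma_B|$ satisfies
\begin{equation}\label{eq:eB}
E(e^{\theta e_B}\mid s_B)\le\exp\bigl(C_1(1+|s_B|^2/\ell_B)\bigr)
\end{equation}
for constants $\theta>0$ and $C_1$. The vector $S_*$ of the whole block is coupled in the same way with $\Gamma_*\sim\cN(0,m\ell\,\Id)$, and $e_*=|S_*-\Gamma_*|$ satisfies $Ee^{\theta e_*}\le C$ for small $\theta$.

By induction on the size of $B$, the vector $S_B$ and the vectors $\Gamma_{\tilde B}$, $\tilde B\subset B$, are mutually independent. Hence $\Gamma_*$ and all the $\Gamma_B$ are independent. Let $(\xi_i'')$ be the sequence with total sum $\Gamma_*$ whose sums over the two halves of each $B$ differ by $\Gamma_B$. By orthogonality of the Haar basis, the $\xi_i''$ are independent $\cN(0,\ell\,\Id)$ vectors.

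Fix $i$, and let $\{i\}=B_0\subset B_1\subset\dots\subset B_k$ be the blocks containing it. On $\mathcal E$, the Haar expansion gives
\[
\Bigl|\sum_{j\le i}(\xi_j'-\xi_j'')\Bigr|\le e_*+\sum_{j=1}^ke_{B_j}.
\]
Given $s_{B_j}$, the variable $e_{B_j}$ is independent of $(s_{B_l},e_{B_l})_{l>j}$. Applying~\eqref{eq:eB} for $j=1,\dots,k$ in turn, we find
\[
E\exp\sum_{j=1}^k\bigl(\theta e_{B_j}-C_1-C_1|s_{B_j}|^2/\ell_{B_j}\bigr)\le1.
\]
So the sum in the exponent is at most $\ell$ outside probability $e^{-\ell}$.

It remains to bound $\sum_j|s_{B_j}|^2/\ell_{B_j}$. The vectors $U_0=S_{B_0}$ and $U_j=S_{B_j\setminus B_{j-1}}$ are independent, and $s_{B_j}=U_0+\dots+U_j$ on $\mathcal E$. Since $\ell_{B_j}=2^j\ell$, Young's convolution inequality gives
\[
\sum_{j=1}^k|s_{B_j}|^2/\ell_{B_j}\le C\sum_{j=0}^k|U_j|^2/\ell_{B_j}\qquad\text{on }\mathcal E.
\]
By~\eqref{eq:subg}, independence and $k\le\ell$, the right side is at most $C\ell$ outside probability $e^{-\ell}$. A union bound over $i$ finishes the proof.
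\end{proof}

\subsection{A finite time horizon}
We return to the pairs $(G_j,F_j)$. Let $\nu$ be the law of $u_1$, and let $\cM h(v)=Eh(G_1v)$. Then $\nu$ is invariant, and
\begin{equation}\label{eq:gap}
\|\cM^kh-\nu(h)\|_\alpha\le2^{1-\alpha k}|h|_\alpha.
\end{equation}
The function $\bar F(v)=EF_1(v)$ has $\nu$-mean zero, so $\Psi=\sum_{k\ge0}\cM^k\bar F$ is H\"older continuous. As in Gordin's method, we replace $F_j$ by $F_j+\Psi\circ G_j-\Psi$. This preserves the hypotheses, changes the partial sums by a bounded amount, and makes $\bar F$ vanish. Next, $F_1(u_1)$ lies almost surely in the range of its covariance matrix. If the range is zero, there is nothing to prove. Otherwise we project onto it and change coordinates. After also rescaling $H$, we may assume that
\begin{equation}\label{eq:normal}
EF_1(v)=0\ \text{ for all }v,\qquad E\bigl[F_1(u_1)^{\otimes2}\bigr]=\Id,\qquad EH(\rho)<\infty,
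\end{equation}
where $\rho=\|F_1\|_\infty$.

\begin{prop}\label{prop:finite}
Let $v_0=0$ and $v_j=G_j(v_{j-1})$. For large $b$ and $n=\lceil H(b)\rceil$, there is a coupling with independent standard Gaussian vectors $B_j$ such that
\[
P\Bigl(\max_{k\le n}\Bigl|\sum_{j=1}^k\bigl(F_j(v_{j-1})-B_j\bigr)\Bigr|>Cb\Bigr)\le nP(\rho>b)+\frac Cn,
\]
with $C$ independent of $b$.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let $\tilde F_j$ be $F_j1_{\{\|F_j\|_\infty\le b\}}$ minus its pointwise expectation. Since $H(x)/x^2$ is eventually increasing,
\[
E(\rho1_{\{\rho>b\}})\le Cb/n,\qquad E(\rho^21_{\{\rho>b\}})\le Cb^2/n.
\]
Outside probability $nP(\rho>b)$, replacing $F_j$ by $\tilde F_j$ thus changes the sums by at most $Cb$. The covariance $V$ of $\tilde F_1(u_1)$ is $\Id+O(b^2/n)$. Outside probability $C/n$, applying $V^{1/2}$ to a standard Gaussian walk of length $n$ moves it by at most $Cb^2n^{-1}\sqrt{n\log n}$, which is $O(b)$ by~\eqref{eq:H1}. It therefore suffices to treat $F_j^*=V^{-1/2}\tilde F_j$, with exceptional probability $C/n$. These functions satisfy the first two conditions in~\eqref{eq:normal}, and $\|F_1^*\|_\alpha\le C(1+\min(\rho,b))$.

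Put $\tau=Ab/\log n$, where $A$ is a large constant. Then $\tau\ge cA\ge1$. By~\eqref{eq:H2},
\begin{equation}\label{eq:expmom}
E\bigl[\|F_1^*\|_\alpha^2\,e^{\|F_1^*\|_\alpha/\tau}\bigr]\le CE\bigl[H(\rho)^{2/p+C/A}\bigr]\le C,
\end{equation}
uniformly in large $A$ and $b$.

\medskip
\emph{Step 2: perturbation.} Following Nagaev's method, consider the operators
\[
\cM_zh(v)=E\bigl(e^{z\cdot F_1^*(v)}h(G_1v)\bigr),\qquad z\in\bC^d,\quad|z|\le1/\tau,
\]
on the Banach algebra $C^\alpha[0,1]$. By~\eqref{eq:expmom} and $EF_1^*(v)=0$, they depend holomorphically on $z$, and
\begin{equation}\label{eq:pert}
\|\cM_z-\cM\|\le C|z|,\qquad \|\cM_z1-1\|_\alpha\le C|z|^2.
\end{equation}
The operator $\cM$ does not depend on $b$ and satisfies~\eqref{eq:gap}. We can therefore fix $A$ so large that $\cM_z$ has a simple eigenvalue $\beta(z)$ near $1$, with eigenfunction $h_z$ satisfying $\nu(h_z)=1$ and $\|h_z-1\|_\alpha\le C|z|$. Both are holomorphic in $z$ and real for real $z$. We have
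\[
\beta(z)-1=\nu(\cM_z1-1)+\nu\bigl((\cM_z-\cM)(h_z-1)\bigr)=O(|z|^2).
\]
Differentiating $\cM_zh_z=\beta(z)h_z$ at zero shows that the first derivatives of $h_z$ vanish there. The last display then gives $D^2\beta(0)=\Id$. Consequently the functions
\[
\Lambda(z)=\tau^2\log\beta(z/\tau),\qquad a_v(z)=h_{z/\tau}(v)
\]
satisfy the assumptions of Section~\ref{sec:dens}, with $C_0$ independent of $b$ and $v$.

Let $L=\lceil K\tau^2\log n\rceil$ and $\ell=L/\tau^2$, where $K\ge3$ will be fixed below. For large $b$ we have $L\le n$. Choose $m=2^k$ with $n\le mL<2n$; then $k\le\ell$. Define
\[
\xi_i=\tau^{-1}\sum_{(i-1)L<j\le iL}F_j^*(v_{j-1}),\qquad a^i=a_{v_{iL}},
\]
and let $\cG_i$ be generated by the first $iL$ pairs $(G_j,F_j)$. The eigenvalue equation becomes
\begin{equation}\label{eq:eigen}
E\bigl(e^{z\cdot\xi_i}a^i(z)\mid\cG_{i-1}\bigr)=e^{\ell\Lambda(z)}a^{i-1}(z).
\end{equation}

\medskip
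\emph{Step 3: removing the dependence.} We construct independent vectors $\xi_i'$ with density $p_\ell$, and vectors $\zeta_0,\dots,\zeta_m$, such that
\begin{equation}\label{eq:cob}
P(\xi_i+\zeta_i\ne\xi_i'+\zeta_{i-1})\le Ce^{-c\ell}.
\end{equation}
We proceed downward from $i=m$ and maintain the following property:
\begin{equation}\label{eq:ind}
\text{given $\cG_i$, the vector $(\zeta_i,\xi_{i+1}',\dots,\xi_m')$ has density $p_{\ell,a^i}\otimes p_\ell\otimes\dots\otimes p_\ell$.}
\end{equation}
For $i=m$ we simply sample $\zeta_m$ with this conditional law.

Assume~\eqref{eq:ind}. Given $\cG_{i-1}$, the sum $\xi_i+\zeta_i$ is independent of $(\xi_j')_{j>i}$. Its conditional density is $E(p_{\ell,a^i}(\,\cdot-\xi_i)\mid\cG_{i-1})$, which depends only on $v_{(i-1)L}$. Taking Fourier transforms and using~\eqref{eq:eigen}, we get the exact identity
\[
E\bigl(q_{\ell,a^i}(\,\cdot-\xi_i)\mid\cG_{i-1}\bigr)=q_{2\ell,a^{i-1}}.
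\]
By~\eqref{eq:tv}, the conditional density of $\xi_i+\zeta_i$ is thus within $Ce^{-c\ell}$ of $p_{\ell,a^{i-1}}*p_\ell$ in $L^1$. Couple it maximally with a vector having the latter density. Then split that vector as $\zeta_{i-1}+\xi_i'$, according to the law $p_{\ell,a^{i-1}}\otimes p_\ell$ conditioned on the sum. These operations use only $v_{(i-1)L}$, $\xi_i+\zeta_i$ and new independent randomness. Hence~\eqref{eq:cob} holds, and so does~\eqref{eq:ind} for $i-1$.

\medskip
\emph{Step 4: conclusion.} By~\eqref{eq:subg}, $P(|\zeta_i|>\ell)\le Ce^{-\ell/8}$. Summing the identities in~\eqref{eq:cob} and applying Lemma~\ref{lem:dyadic}, we obtain
\[
\max_{i\le m}\Bigl|\sum_{j\le i}(\xi_j-\xi_j'')\Bigr|\le C\ell
\]
outside probability $Cme^{-c\ell}$. Choose independent standard Gaussian vectors $B_j$ whose block sums are $\tau\xi_i''$.

Within a block, the partial sums of $F_j^*(v_{j-1})$ form a martingale. By~\eqref{eq:pert}, $Ee^{z\cdot\xi_i}\le e^{C\ell}$ for real $|z|\le1$. Doob's inequality, applied to the exponential of each coordinate and of its negative, bounds these partial sums by $C\tau\ell$ outside probability $Ce^{-\ell}$. The same holds for the Gaussian sums.

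The total error is therefore at most $C\tau\ell$, outside probability $Cme^{-c\ell}$, where $c$ does not depend on $K$. Since $K\log n\le\ell\le2K\log n$, a large fixed $K$ makes this probability $O(1/n)$, while $\tau\ell\le2KAb$.
\end{proof}

\subsection{Proof of the theorem}
Divide the positive integers into consecutive segments of lengths $n_k=\lceil H(2^k)\rceil$, $k\ge k_0$. On a segment ending at $l$, replace $u_j$ by $G_{j+1}\circ\dots\circ G_l(0)$. This changes all partial sums within the segment by at most $C\sum_i2^{-\alpha i}$. The modified segments are independent. Read backward, each has the law of the process in Proposition~\ref{prop:finite} with $b=2^k$.

Apply the proposition independently to the segments. Reversing the order again at most doubles the error. The exceptional probabilities are summable, since by~\eqref{eq:H1}
\[
\sum_kn_k^{-1}<\infty,\qquad \sum_kn_kP(\rho>2^k)\le CEH(\rho)<\infty.
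\]
By the Borel--Cantelli lemma, the error at a time $n$ in the $k$th segment is almost surely $O(\sum_{i\le k}2^i)=O(2^k)$. Such an $n$ is at least $H(2^{k-1})$ when $k>k_0$, so $2^k\le2H^{-1}(n)$. \qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}}

By Section~\ref{sec:measures}, $\mu=\mu_\cC$ for some class $\cC$, and we may start the interval chain from $\pi$ at the cost of a bounded change in $\bfS_n$. We use the notation of Section~\ref{sec:cycles}. By~\eqref{eq:mean}, $EY_1=0$. Lemma~\ref{lem:return} gives $Er^2<\infty$. Since $P(\sigma_0=k)=P(r>k)/Er$, we also have $Et_0<\infty$.

\subsection{Items (1)--(3)}
Extend the cycles to an i.i.d.\ sequence indexed by $\bZ$, and let $E_i$ be the conditional expectation given the cycles up to $i$. Then $E_{j-1}Y_j=0$, and $|Y_j-E_{j+k}Y_j|\le C2^{-\alpha k}$ for $k\ge0$ by~\eqref{eq:Phi}. Hence
\[
D_i=\sum_{j\le i}(E_i-E_{i-1})Y_j
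\]
is a stationary ergodic sequence of square integrable martingale differences. Its partial sums satisfy
\[
M_n=\sum_{i=1}^nD_i=\sum_{j=1}^nE_nY_j+\sum_{j\le0}(E_n-E_0)Y_j=\sum_{j=1}^nY_j+O(1)
\]
uniformly. As $Er^2<\infty$ and $Et_0<\infty$, the right side of~\eqref{eq:rem} is $o(\sqrt n)$, almost surely and in $L^2$. So $\bfS_n=M_{j(n)}+o(\sqrt n)$ in both senses.

The variables $n^{-1}\max_{j\le n}|M_j|^2$ are uniformly integrable. To see this, split $D_i$ into bounded martingale differences and differences of small $L^2$ norm, and use Doob's inequality in $L^4$ and $L^2$, respectively. Since $j(n)/n\to1/\bar t$, Doob's inequality also shows that $n^{-1/2}(M_{j(n)}-M_{\lfloor n/\bar t\rfloor})\to0$ in probability, and hence in $L^2$. Items~(1) and~(2) follow, with $\bfSigma^2=E(D_1\otimes D_1)/\bar t$, from orthogonality and the martingale central limit theorem.

For item~(3) we use the following result of Berger and Cuny~\cite[Section~2.1]{Cu}: stationary ergodic square integrable martingale differences in $\bR^d$ satisfy the ASIP with error $o(\sqrt{n\log\log n})$ and covariance $E(D_1\otimes D_1)$. Let $W$ be the approximating Brownian motion. By Strassen's functional law of the iterated logarithm, $W(j(n))-W(n/\bar t)=o(\sqrt{n\log\log n})$ almost surely. This proves item~(3).

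\subsection{Item (4)}
Write $b_n=H^{-1}(n)$. By Lemma~\ref{lem:return}, $r$ has an $H$-moment, so $r_n=O(b_n)$ almost surely. By~\eqref{eq:Phi}, Theorem~\ref{thm:contr} applies to $F_j=(\Phi_j,Nr_j-\bar t)$. It gives a possibly degenerate Brownian motion $(W,\tilde W)$ in $\bR^d\times\bR$ such that almost surely
\[
\bfS_{t_j}=W(j)+O(b_j),\qquad t_j=\bar tj+\tilde W(j)+O(b_j).
\]
Consequently
\begin{equation}\label{eq:clock}
\bfS_n=W(j(n))+O(b_n),\qquad n=\bar tj(n)+\tilde W(j(n))+O(b_n).
\end{equation}

Let $\vartheta_n=\inf\{s\ge0:\bar ts+\tilde W(s)=n\}$. Almost surely $\vartheta_n\le2n$ for large $n$. Gaussian tail bounds and the Borel--Cantelli lemma show that, almost surely for large $n$ and all $s,s'\le2n$,
\[
|W(s)-W(s')|+|\tilde W(s)-\tilde W(s')|\le C\sqrt{(1+|s-s'|)\log n}\le\tfrac12\bar t|s-s'|+C\log n.
\]
Recall that $\log n=O(b_n)$. The second relation in~\eqref{eq:clock} now gives $j(n)-\vartheta_n=O(b_n)$, and the first then gives
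\[
\bfS_n=W(\vartheta_n)+O(b_n).
\]

By the strong Markov property, $W(\vartheta_n)$ has i.i.d.\ increments. The time $\vartheta_1$ has an exponential tail, so $W(\vartheta_1)$ is centered, and
\[
P(|W(\vartheta_1)|>t)\le P(\vartheta_1>t)+P\Bigl(\max_{s\le t}|W(s)|>t\Bigr)\le Ce^{-ct}.
\]
Apply Theorem~\ref{thm:contr} to these increments, viewed as constant functions, with the moment function $e^x$. We get $W(\vartheta_n)=\sum_{k<n}\bfB_k+O(\log n)$ with i.i.d.\ centered Gaussian $\bfB_k$. Their covariance is $\bfSigma^2$ by item~(2). This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The corollary}
For the stretched exponential case take $H(x)=e^{x^\gamma}$. If $E\Theta^p<\infty$, choose $x_i\to\infty$ so quickly that $v(x)=1+\sum_i\min(1,x/x_i)$ is finite and $E[(1+\Theta)^pv(\Theta)]<\infty$. The function $v$ is concave, increasing and unbounded. Hence $H(x)=(1+x)^pv(x)$ has a concave logarithm and is admissible, with any exponent in $(2,p)$. Finally, $H^{-1}(n)=o(n^{1/p})$. \qed

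\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The idea is that a strongly distorting map can send half of the circle very close to a common fixed point. Let $\psi_+:\bR\to\bR$ be smooth and nondecreasing, with $\psi_+(y+1)=\psi_+(y)+1$ and $\psi_+=0$ on $[0,\frac12]$. Put $\psi_-(y)=-\psi_+(-y)$ and
\[
T_{k,\pm}(x)=2x+(1-2^{-k})\psi_\pm(2^{k+1}x).
\]
This is a circle map of degree $2^{k+1}$ which fixes $0$, and $2\le T_{k,\pm}'\le C2^k$. Clearly $\Delta\le C4^k$. In each interval of length $2^{-k-1}$, the function $1/T_{k,\pm}'$ takes the value $\frac12$ and a value at most $\frac14$, so $\Delta\ge2^{k-1}$.

Choose the sign by a fair coin, independently of $k$. By~\eqref{eq:MDelta}, the standing assumption holds with $\Theta=Ck$. The measure $\mu$ has a positive density, so there is a smooth $\bff$ with mean zero and $\bff=1$ on $[-\frac14,\frac14]$.

Say that a \emph{run of length $t$} starts at time $j$ if $\bff(X_j)=\dots=\bff(X_{j+t})=1$. Let $A=2+2\bE\log_2\|T_{\omega_1}'\|_\infty$, which is finite. We claim that, given the history up to time $n$, a run of length $t\ge1$ starts in $(n,n+m]$ with probability at least
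\begin{equation}\label{eq:run}
\tfrac18\min\bigl(1,\ mP(k\ge At)\bigr).
\end{equation}
Indeed, with probability at least $\frac12\min(1,mP(k\ge At))$ there is a first $j\in(n,n+m]$ with $k_j\ge At$. Write $2^{k_j+1}X_{j-1}=i+y$ with $i\in\bZ$ and $|y|\le\frac12$. With probability at least $\frac12$ the coin agrees with the sign of $y$, and then $X_j=2^{-k_j}y$ modulo one. Independently, by Markov's inequality, the product of the Lipschitz constants of the next $t$ maps is at most $2^{(A-2)t}$ with probability at least $\frac12$. If all this happens, $X_j,\dots,X_{j+t}$ lie within $\frac14$ of $0$. This proves the claim.

\medskip
For item~(1), let $b_n=H^{-1}(n)$. Then $c\log n\le b_n=o(n)$ and $b_{3n}\le Cb_n$. Since $k$ has no $H$-moment, $\sum_nP(k\ge Kb_n)=\infty$ for every $K$. By monotonicity, $\sum_i4^iP(k\ge Kb_{4^i})=\infty$ for every $K$.

Fix $K\ge1$, and use~\eqref{eq:run} with $n=m=4^i$ and $t=\lceil Kb_n\rceil$. For large $i$ the event in question is determined by time $3n$. By the conditional Borel--Cantelli lemma, it almost surely occurs for infinitely many $i$. During such a run $\bfS$ increases by $t$. On the other hand, almost surely for large $n$, all increments of the Gaussian sums over windows of length $t$ in $[0,3n]$ are at most $C\sqrt{t\log n}\le C\sqrt K\,b_n$. The upper limit in item~(1) is therefore at least $c(K-C\sqrt K)$ for large $K$, with constants independent of $K$. Letting $K\to\infty$ proves item~(1).

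For item~(2), note that a run of length $2t$ starting in $(0,t]$ forces $\bfS_{2t}-\bfS_t=t$. By stationarity and~\eqref{eq:run},
\[
t^{-1}E\bfS_t^2\ge tP(\bfS_t=t)\ge\tfrac18\min\bigl(t,\ t^2P(k\ge2At)\bigr),
\]
and the right side is unbounded. \qed

\end{document}
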